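\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{mainth}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Iso}{Iso}
\newcommand{\sF}{\mathcal F}
\newcommand{\sN}{\mathcal N}
\newcommand{\sV}{\mathcal V}

\begin{document}

\title{On embeddings into minimal topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 22A05. Secondary 54E35, 54H11, 54H15}

\keywords{Minimal group, Roelcke-precompact group, partial isometry,
Urysohn metric space}

\begin{abstract}
Uspenskij proved that every topological group embeds in a complete, minimal,
topologically simple, Roelcke-precompact group of the same weight. We give a
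short self-contained proof. One gluing lemma, which extends a whole family of
partial isometries at once, replaces both Kat\v etov's construction and the
Graev metrics on free groups. Minimality and topological simplicity are proved
by moving finite sets, with no use of compactifications or semigroups.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We return to two questions that were settled by Uspenskij in \cite{Usp}.

\begin{ques}[Arhangelskii, Pestov]
Which topological groups can be embedded in a minimal group?
\end{ques}

\begin{ques}[Roelcke]
Which topological groups can be embedded in a Roelcke-precompact group?
\end{ques}

Topological groups are Hausdorff throughout, and $\sN(G)$ is the set of
neighbourhoods of the identity $e$ of $G$. The group $G$ is {\it minimal\/} if
no Hausdorff group topology on $G$ is strictly coarser than the given one, and
{\it topologically simple\/} if its only closed normal subgroups are $\{e\}$
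and $G$. It is {\it Roelcke-precompact\/} if each $U\in\sN(G)$ satisfies
$UFU=G$ for some finite $F\subset G$. {\it Complete\/} means complete in the
upper (two-sided) uniformity. The {\it weight\/} $w(X)$ of a space $X$ is the
least infinite cardinal $\tau$ such that $X$ has a base of cardinality
$\le\tau$.\footnote{This usual convention matters only for finite groups. With
finite weights allowed, a cyclic group of order $4$ would be a trivial
exception to Theorem~\ref{th:main}.}

The answer to both questions is ``all of them''.

\begin{mainth}[Uspenskij \cite{Usp}]\label{th:main}
For every topological group $G$ there is a complete, minimal, topologically
simple, Roelcke-precompact group of weight $w(G)$ that contains $G$ as a
topological subgroup.
\end{mainth}

Our purpose is to give a simpler proof. Two textbook facts about topological
groups will be used.
\begin{enumerate}
\item[(A)] For each $U\in\sN(G)$ there is a continuous left-invariant
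pseudometric $d_U\le1$ on $G$ such that $d_U(g,e)<1$ implies $g\in U$
\cite[Theorem~8.2]{HR}.
\item[(B)] Each topological group $H$ is a dense subgroup of a complete group
$\widehat H$, its Rajkov completion \cite{RD}.
\end{enumerate}

{\it All metric spaces in this paper have diameter $\le1$.} We put $I=[0,1]$
and $s\uplus t=\min(s+t,1)$. The group $\Iso(M)$ of surjective isometries of a
metric space $M$ carries the topology of pointwise convergence. The space $M$
is {\it $\omega$-homogeneous\/} if each isometry between two finite subsets of
$M$ is the restriction of an element of $\Iso(M)$, and {\it finitely
universal\/} if each finite metric space embeds isometrically in $M$. For
example, the sum of the cubes $I^n$, each with the maximum metric, is finitely
universal. Indeed, for any points $x_1,\dots,x_n$ of a metric space the
Fr\'echet map
\begin{equation}\label{eq:frechet}
x_i\mapsto\bigl(d(x_i,x_1),\dots,d(x_i,x_n)\bigr)\in I^n
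\end{equation}
preserves distances.

We keep Uspenskij's division of the proof into two halves.

\begin{thm}\label{th:embed}
Every topological group $G$ is isomorphic to a topological subgroup of
$\Iso(M)$ for some finitely universal $\omega$-homogeneous metric space $M$
with $w(M)\le w(G)$.
\end{thm}

\begin{thm}\label{th:group}
Let $M$ be a finitely universal $\omega$-homogeneous metric space. Then the
Rajkov completion of $\Iso(M)$ is minimal, topologically simple,
Roelcke-precompact and of weight $\le w(M)$.
\end{thm}

Since weight is monotone under passing to subspaces, these two statements give
Theorem~\ref{th:main}.

In \cite{Usp} the first half takes two constructions. Kat\v etov's extension
\cite{Kat} produces Urysohn spaces, and a Graev pseudometric on the free group
generated by the finite partial isometries produces $\omega$-homogeneous ones.
In the non-separable case the two are alternated $\omega_1$ times. The later
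accounts that we know, such as \cite{Pes,IM}, quote the result. Our main new
step is Lemma~\ref{l:glue}, which replaces all of this. We retain from
\cite[Section~4]{Usp} the idea of putting a metric on the set of finite partial
isometries. But we never compose these maps. We record a single inequality
between pairs of them, and this inequality survives both steps of an ordinary
back-and-forth construction. Finite universality is built into the initial
space, and we complete the group instead of the space.

For the second half, Uspenskij identified the Roelcke compactification of
$\Iso(M)$ with an ordered semigroup and classified its idempotents above the
unity; Ben Yaacov and Tsankov \cite{BT} later developed this method. An
elementary approach is due to Ghadernezhad and de la Nuez Gonz\'alez.
Theorem~C of their preprint \cite{GN}, on Urysohn spaces over archimedean
distance monoids, contains our Proposition~\ref{p:dich}. We prove that
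proposition in four short claims. The first two are metric versions of the
argument with conjugates of stabilizers in \cite[Section~3]{GN}, and the third
doubles a distance. Their only tool is the free amalgam of metric spaces, which
was used to study isometry groups in \cite{Usp,TZ}; see also \cite{Mel,Slu} for
the subgroup generated by two stabilizers. Our proof of Roelcke-precompactness
is part~(c) of the proof of \cite[Theorem~7.3]{Usp}, with the map
\eqref{eq:frechet} in place of a computation of Gromov--Hausdorff distances.
No result of the papers just discussed is assumed below.

Theorem~\ref{th:embed} is proved in Section~\ref{s:proofembed}, and
Theorem~\ref{th:group} in Section~\ref{s:proofgroup}.

\section{Lipschitz families and $\omega$-homogeneous extensions}
\label{s:families}

Fix a topological group $G$ and an infinite cardinal $\tau$. By a
{\it $G$-space\/} we mean a metric space of weight $\le\tau$ on which $G$ acts
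by isometries so that all orbit maps $g\mapsto gx$ are continuous. For metric
spaces weight equals density, so the following operations produce $G$-spaces
from $G$-spaces:
\begin{itemize}
\item invariant subspaces and unions of increasing sequences;
\item finite products, with the diagonal action and the $\uplus$-sum of the
metrics;
\item sums of at most $\tau$ spaces, with distance $1$ between points of
different summands;
\item equivariant non-expanding maps onto metric spaces with an isometric
action of $G$.
\end{itemize}

The aim of this section is the following result.

\begin{thm}\label{th:homog}
Every $G$-space is an invariant subspace of an $\omega$-homogeneous $G$-space.
\end{thm}

\begin{defin}\label{d:family}
A {\it Lipschitz family\/} on a $G$-space $X$ is a family of maps
$f_p:D_p\to X$, where $D_p\subset X$ and $p$ runs over a $G$-space $P$, such
that $f_{gp}=gf_pg^{-1}$ for all $g\in G$, $p\in P$, and
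\begin{equation}\label{eq:lip}
|d(f_px,f_qy)-d(x,y)|\le d(p,q)\qquad(p,q\in P,\ x\in D_p,\ y\in D_q).
\end{equation}
\end{defin}

The case $p=q$ shows that each $f_p$ preserves distances. The inverses
$f_p^{-1}$ form a Lipschitz family too, since \eqref{eq:lip} does not change
under inversion. Countably many Lipschitz families on $X$ can be combined into
one, indexed by the sum of their index spaces, because \eqref{eq:lip} is
automatic when $d(p,q)=1$.

\begin{lemma}\label{l:finite}
On every $G$-space $X$ there is a Lipschitz family that contains all isometries
between non-empty finite subsets of $X$.
\end{lemma}

\begin{proof}
Let $P_n$ be the invariant subspace of $X^{2n}$ formed by the tuples
$p=(x_1,\dots,x_n,y_1,\dots,y_n)$ with $d(x_i,x_j)=d(y_i,y_j)$ for all $i,j$.
Let $f_p$ be the map $x_i\mapsto y_i$. Clearly $f_{gp}=gf_pg^{-1}$. If
$q=(x'_1,\dots,x'_n,y'_1,\dots,y'_n)\in P_n$, then
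$$
|d(y_i,y'_j)-d(x_i,x'_j)|\le d(y_j,y'_j)\uplus d(x_j,x'_j)\le d(p,q),
$$
because $d(y_i,y_j)=d(x_i,x_j)$. Now combine these families for
$n=1,2,\dots$.
\end{proof}

\begin{lemma}\label{l:glue}
Let $(f_p)_{p\in P}$ be a Lipschitz family on a $G$-space $X$. There are a
$G$-space $X'$, containing $X$ as an invariant subspace, and a Lipschitz family
$(f'_p)_{p\in P}$ on $X'$ such that each $f'_p$ has domain $X$ and extends
$f_p$.
\end{lemma}

\begin{proof}
In the sum $Z$ of the $G$-spaces $X$ and $P\times X$ allow three kinds of
steps:
\begin{itemize}
\item from $x\in X$ to $y\in X$, at the cost $d(x,y)$;
\item from $(p,x)$ to $(q,y)$, at the cost $d(p,q)+d(x,y)$;
\item from $(p,x)$ to $f_px$ or back, where $x\in D_p$, at no cost.
\end{itemize}
Let $\rho(z,z')$ be the infimum of $1$ and the costs of all finite chains of
steps from $z$ to $z'$. Then $\rho$ is a $G$-invariant pseudometric that does
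not exceed the metric of $Z$. The metric space $X'$ associated with $(Z,\rho)$
is therefore a $G$-space. We claim that
\begin{equation}\label{eq:isom}
\rho(x,y)=d(x,y)=\rho((p,x),(p,y))\qquad(x,y\in X,\ p\in P).
\end{equation}

Only the lower bounds for $\rho$ need proof. A chain that stays in one summand
costs at least as much as the single step joining its ends. If a chain leaves
$X$ by a step $f_qa\to(q,a)$ and next returns by a step $(r,b)\to f_rb$, then
this excursion costs at least $d(q,r)+d(a,b)$, which is $\ge d(f_qa,f_rb)$ by
\eqref{eq:lip}. So excursions can be replaced by steps inside $X$, and the
first equality follows.

Now take a chain from $(p,x)$ to $(p,y)$. If it avoids $X$, it costs at least
$d(x,y)$. Otherwise let $(q,a)\to f_qa$ be its first entry into $X$, and let
$f_rb\to(r,b)$ be its last exit. By the first equality the cost is at least
$$
d(p,q)+d(x,a)+d(f_qa,f_rb)+d(r,p)+d(b,y).
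$$
Here $d(p,q)+d(r,p)+d(f_qa,f_rb)\ge d(q,r)+d(f_qa,f_rb)\ge d(a,b)$, again by
\eqref{eq:lip}. Hence the cost is at least $d(x,a)+d(a,b)+d(b,y)\ge d(x,y)$.
This proves \eqref{eq:isom}.

Identify $X$ with its image in $X'$, and let $f'_px$ be the image of $(p,x)$.
Then $f'_p$ extends $f_p$, and $f'_{gp}=gf'_pg^{-1}$. Finally, by
\eqref{eq:isom} and the triangle inequality,
$$
|\rho((p,x),(q,y))-d(x,y)|\le\rho((p,y),(q,y))\le d(p,q),
$$
which is \eqref{eq:lip} for the new family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:homog}]
We define $G$-spaces $X_0\subset X_1\subset\cdots$ and a Lipschitz family
$\sF_n$ on each $X_n$. Let $X_0$ be the given space, and let $\sF_0$ be given
by Lemma~\ref{l:finite}. Applying Lemma~\ref{l:glue} to $\sF_n$, we get
$X_{n+1}$ and an extension $f':X_n\to X_{n+1}$ of each member $f$ of $\sF_n$.
Let $\sF_{n+1}$ be the combination of the family of inverses $(f')^{-1}$ with
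the family that Lemma~\ref{l:finite} provides on $X_{n+1}$. Put
$M=\bigcup_nX_n$.

An isometry between non-empty finite subsets of $M$ is a member $h_n$ of some
$\sF_n$. For $k\ge n$ let $h_{k+1}$ be the member $(h'_k)^{-1}$ of $\sF_{k+1}$.
Viewing maps as graphs, we have
$$
h_{k+2}=(h'_{k+1})^{-1}\supset h_{k+1}^{-1}=h'_k\supset h_k.
$$
The domain of $h_{k+2}$ thus contains $X_k$, and its range is $X_{k+1}$.
Therefore $h_n\cup h_{n+2}\cup h_{n+4}\cup\cdots$ is an isometry of $M$ onto
$M$ extending $h_n$.
\end{proof}

\section{Proof of Theorem~\ref{th:embed}}\label{s:proofembed}

Let $\tau=w(G)$, and choose a base $\mathcal B\subset\sN(G)$ at $e$ with
$|\mathcal B|\le\tau$. For $U\in\mathcal B$ take $d_U$ as in (A). The metric
space $Y_U$ associated with $(G,d_U)$ is a $G$-space under left translations.
Let $y_U\in Y_U$ be the image of $e$. Let $X$ be the sum of all the spaces
$Y_U$ and of the cubes $I^n$, $n\ge1$, with $G$ acting trivially on the cubes.

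By Theorem~\ref{th:homog}, $X$ is an invariant subspace of an
$\omega$-homogeneous $G$-space $M$. Then $w(M)\le\tau$, and $M$ is finitely
universal because it contains the cubes. The homomorphism $G\to\Iso(M)$ is
continuous because the orbit maps are. It is a topological embedding because
$d(gy_U,y_U)<1$ implies $g\in U$. \qed

\section{Groups of isometries}\label{s:isom}

In this section $M$ is a finitely universal $\omega$-homogeneous metric space
and $H=\Iso(M)$. Finite subsets of $M$ are assumed non-empty. We write $H_S$
for the pointwise stabilizer of $S$, and $d(A,S)$ for the least distance
between a point of $A$ and a point of $S$.

\begin{prop}\label{p:roelcke}
The group $H$ is Roelcke-precompact.
\end{prop}

\begin{proof}
Let $U=\{g\in H:d(ga_i,a_i)<\epsilon,\ 1\le i\le n\}$ be a basic neighbourhood
of $e$; note that $U=U^{-1}$. For $g\in H$ let $x_1(g),\dots,x_{2n}(g)$ be the
points $a_1,\dots,a_n,ga_1,\dots,ga_n$, and let $m_i(g)\in I^{2n}$ be their
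images under \eqref{eq:frechet}. Since $(I^{2n})^{2n}$ is totally bounded,
there is a finite $F\subset H$ such that for each $g\in H$ some $h\in F$
satisfies $d(m_i(g),m_i(h))<\epsilon$ for all $i$.

For such $g$ and $h$, let $j$ be an isometric embedding into $M$ of the finite
set of all the points $m_i(g)$ and $m_i(h)$. Choose $u,v\in H$ with
$ux_i(g)=j(m_i(g))$ and $vx_i(h)=j(m_i(h))$ for all $i$. Then $k=v^{-1}u$
satisfies $d(kx_i(g),x_i(h))<\epsilon$ for all $i$. This says that $k\in U$ and
$h^{-1}kg\in U$. Hence $g\in k^{-1}hU\subset UFU$.
\end{proof}

\begin{lemma}\label{l:free}
For any finite $A,S,T\subset M$ there is $u\in H_T$ such that
$$
d(a,us)=\min_{t\in T}\,\bigl(d(a,t)\uplus d(t,s)\bigr)
\qquad(a\in A,\ s\in S).
$$
\end{lemma}

\begin{proof}
Take disjoint copies of $A\cup T$ and $S\cup T$, and use the right side of the
formula as the distance from a point $a$ of the first to a point $s$ of the
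second. This gives a pseudometric, the usual amalgam over $T$, in which the two
copies of each $t\in T$ are at distance $0$. Map this finite space into $M$
preserving distances. By $\omega$-homogeneity we may assume that the first copy
is mapped identically. The second copy then gives an isometric embedding
$S\cup T\to M$ that fixes $T$ pointwise. Extend it to $u\in H$.
\end{proof}

\begin{prop}\label{p:dich}
Every continuous homomorphism $f$ from $H$ to a topological group $H'$ is
either a topological embedding or trivial.
\end{prop}

\begin{proof}
Let $\sV=\{f^{-1}(O):O\in\sN(H')\}\subset\sN(H)$. This family is closed under
conjugation and finite intersections. Suppose that $f$ is not an embedding, so
that $\sV$ is not a base at $e$. We shall show that $\sV=\{H\}$, which means
that $f$ is trivial.

Call a finite set $S\subset M$ a {\it support\/} of $V\in\sV$ if
$H_S\subset V$. Every member of $\sV$ has a support. Call a finite set
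$A\subset M$ {\it $r$-avoidable\/} if every member of $\sV$ has a support $S$
with $d(A,S)\ge r$.

In the proof of each claim below, $V$ is an arbitrary member of $\sV$, and
$W\in\sV$ is chosen so that $W=W^{-1}$ and $W^3\subset V$. Since
$H_{gS}=gH_Sg^{-1}$,
\begin{equation}\label{eq:move}
\text{if $S$ is a support of $W$ and $g\in W$, then $gS$ is a support of $V$.}
\end{equation}

\smallskip
{\em Claim 1.} There is $r>0$ such that every singleton is $r$-avoidable.
\smallskip

As $\sV$ is not a base at $e$, some subbasic neighbourhood
$\{g:d(ga,a)<2r\}$ contains no member of $\sV$; in particular, $2r\le1$. Since
$H$ is transitive on $M$ and $\sV$ is closed under conjugation, this holds for
every $a\in M$ with the same $r$.

Fix $a\in M$ and a support $S$ of $W$. Lemma~\ref{l:free}, with $A=S$ and
$T=\{a\}$, gives $u\in H$ such that $ua=a$ and
$$
d(s,s')=d(s,a)\uplus d(a,s')\qquad(s\in S,\ s'\in uS).
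$$
Pick $g\in W\cap uWu^{-1}$ with $d(ga,a)\ge2r$. Suppose that $ga$ is at
distance $<r$ both from some $s\in S$ and from some $s'\in uS$. Then
$d(s,s')<2r$. But $s$ and $s'$ are at distance $>r$ from $a$, so the formula
gives $d(s,s')\ge2r$, a contradiction. Thus $d(ga,S)\ge r$ or $d(ga,uS)\ge r$.
Put $h=g$ in the first case and $h=u^{-1}gu$ in the second. Then $h\in W$ and
$d(a,h^{-1}S)=d(ha,S)\ge r$. By \eqref{eq:move}, $h^{-1}S$ is a support of $V$.

\smallskip
{\em Claim 2.} If $A$ and $B$ are $r$-avoidable, then so is $A\cup B$.
\smallskip

Choose supports $S$ and $T$ of $W$ with $d(A,S)\ge r$ and $d(B,T)\ge r$. Apply
Lemma~\ref{l:free} to $A\cup B$, $S$, $T$. Since $u\in H_T\subset W$, the set
$uS$ is a support of $V$. For $x\in A\cup B$ and $s\in S$ the formula of the
lemma gives $d(x,us)\ge\max(d(x,s),d(x,T))\ge r$.

\smallskip
{\em Claim 3.} If all finite sets are $r$-avoidable, then all finite sets are
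$(r\uplus r)$-avoidable.
\smallskip

Given $A$, choose a support $S$ of $W$, and then a support $T$ of $W$ with
$d(A\cup S,T)\ge r$. Apply Lemma~\ref{l:free} to $A$, $S$, $T$. Again $uS$ is a
support of $V$, and now $d(A,uS)\ge r\uplus r$.

\smallskip
{\em Claim 4.} $\sV=\{H\}$.
\smallskip

By Claims 1 and 2 and finitely many applications of Claim 3, all finite sets
are $1$-avoidable. Let $h\in H$. Choose a support $S$ of $W$, and then a
support $T$ of $W$ with $d(S\cup hS,T)=1$. The map on $S\cup T$ that agrees
with $h$ on $S$ and fixes $T$ pointwise preserves distances, so it extends to
some $u\in H_T$. Then $u^{-1}h\in H_S$, and
$h\in H_TH_S\subset W^2\subset V$. Thus $V=H$.
\end{proof}

\section{Proof of Theorem~\ref{th:group}}\label{s:proofgroup}

Let $H=\Iso(M)$ and $\tau=w(M)$. It remains to pass from $H$ to $\widehat H$,
which is routine.

If $D$ is dense in $M$ and $|D|\le\tau$, restriction to $D$ embeds $H$
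topologically in $M^D$. So $w(H)\le\tau$. Since $H$ is dense in the regular
space $\widehat H$, the group $\widehat H$ has a dense set $E$ and an open base
$\mathcal B$ at $e$, both of cardinality $\le\tau$. The sets $xU$ with $x\in E$
and $U\in\mathcal B$ form a base, so $w(\widehat H)\le\tau$.

Given $U\in\sN(\widehat H)$, choose $V\in\sN(\widehat H)$ with $V^2\subset U$.
By Proposition~\ref{p:roelcke}, $H\subset VFV$ for some finite $F$. Then
$\widehat H=HV\subset UFU$, so $\widehat H$ is Roelcke-precompact.

Let $f:\widehat H\to H'$ be a non-trivial continuous homomorphism of
topological groups. By density $f|H$ is non-trivial, and hence is an embedding
by Proposition~\ref{p:dich}. So for each closed $U\in\sN(\widehat H)$ there is
an open $O\in\sN(H')$ with $H\cap f^{-1}(O)\subset U$. As $H\cap f^{-1}(O)$ is
dense in the open set $f^{-1}(O)$, we get $f^{-1}(O)\subset U$. Thus $f$ is an
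embedding. Take for $f$ the identity map onto $\widehat H$ with a coarser
Hausdorff group topology: it follows that $\widehat H$ is minimal. Take for $f$
the quotient map by a proper closed normal subgroup: it follows that
$\widehat H$ is topologically simple. \qed

\section{Remarks}\label{s:rem}

1. Apply Theorem~\ref{th:homog} with $G=\Iso(X)$ and $\tau=w(X)$. We obtain an
$\omega$-homogeneous space $M\supset X$ of the same weight, and a continuous
homomorphism $\Iso(X)\to\Iso(M)$ that sends each isometry to an extension of
it. This is the $g$-embedding of \cite[Theorem~4.1]{Usp} for spaces of
diameter~$1$.

2. Propositions~\ref{p:roelcke} and~\ref{p:dich} show that $\Iso(M)$ itself is
Roelcke-precompact, minimal and topologically simple, whether or not $M$ is
complete. In particular, they apply to the Urysohn space of diameter~$1$.

3. The longer proof in \cite{Usp} gives two things that are not part of
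Theorem~\ref{th:main} and are not reproved here. The space $M$ in
Theorem~\ref{th:embed} can be taken complete, and the Roelcke compactification
of $\Iso(M)$ can be described explicitly.

\end{document}
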